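\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let\c@equation=\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\ $\Box$\bigskip}

\title{Arithmeticity, Discreteness and Fractional Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number theoretic hypotheses in the discreteness criterion of Gehring,
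Maclachlan, Martin and Reid can be replaced by a condition on fractional parts. A finitely
generated non-elementary subgroup of $PSL(2,\C)$ is a discrete subgroup of an arithmetic
group if and only if some non-trivial real linear function of its squared traces fails to be
dense modulo $1$. There is a similar statement for arbitrary polynomials in the matrix
entries, and another for sums of traces. Nothing is assumed about co-volume, parabolic
elements or the algebraicity of the traces.
\end{abstract}

\section{Introduction}

In \cite{GMMR} Gehring, Maclachlan, Martin and Reid proved that a finitely generated
non-elementary subgroup of $PSL(2,\C)$ is discrete, and indeed lies in an arithmetic group,
provided its traces are algebraic integers whose other Galois conjugates are bounded. Their
criterion does not require finite co-volume. It underlies the later enumeration of
arithmetic and thin groups with two elliptic generators; see \cite{MM} and \cite{EMS}.

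The hypotheses of the criterion have consequences which can be stated without number theory.
The traces are uniformly separated, so are their sums of any given length, and a suitable
multiple of the trace set stays close to the rational integers. It is natural to ask whether
such consequences alone give the same conclusion. For lattices, questions of this kind go
back to Sarnak and Schmutz. Geninska and Leuzinger \cite{GL} and Hao \cite{Ha} answered them
in the presence of parabolic elements. Bogachev \cite{Bo} recently proved that a lattice is
derived from a quaternion algebra as soon as the differences of its traces are not dense, and
he reports proposed solutions, with Kolpakov, of the conjectures of Sarnak and Schmutz. All
of this work needs a lattice or a parabolic element.

We remove the arithmetic hypotheses for every finitely generated non-elementary group. Our
main result says that it is enough for one multiple of the trace set, or more generally for
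the values of one polynomial on the group, to omit an arc modulo $1$. The arc may be
arbitrarily short. We also show that if the group does not lie in an arithmetic group, then
the sums of boundedly many traces are dense.

The commutative models for these statements are the theorems of Pisot \cite{Pi} on the
fractional parts of $\theta\lambda^n$ and of Meyer \cite{Me} on harmonious sets, although our
main result is false for cyclic groups. When the traces are known to be algebraic integers
the group acts on a torus, and density modulo $1$ belongs to the subject of \cite{GS},
\cite{Mu}, \cite{BFLM}, \cite{BQ1} and \cite{HS}. Here the traces may be transcendental and
there is no such torus. We do however take from \cite{BFLM} the idea of using the additive
structure of a set of large Fourier coefficients.

The criterion is stated in \S 2, and \S 3 contains two facts about matrix coefficients. In
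\S 4 and \S 5 we show that if the arithmetic hypotheses fail, then boundedly many additions
and multiplications of traces produce very small non-zero numbers. In \S 6 we show that such
numbers are incompatible with an omitted arc. We return to two-generator groups in \S 7,
where we also say what remains open.

\section{Fractional parts and discreteness}

For $f,h\in PSL(2,\C)$ we use the parameters
\[ \beta(h)=\tr^2(h)-4,\qquad \gamma(f,h)=\tr([f,h])-2 . \]
Let $G$ be a finitely generated subgroup of $PSL(2,\C)$ which is {\em non-elementary}, that
is, which contains two loxodromic elements with no common fixed point. Let $G^{(2)}$ be the
subgroup generated by the squares and let $\Gamma$ be the full preimage of $G^{(2)}$ in
$SL(2,\C)$. The {\em invariant trace field} of $G$ is $kG=\Q(\tr\Gamma)$. Its closure in $\C$
is $\R$ or $\C$. We denote this closure by $\F$ and its real dimension by $d$, and we write
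${\bf c}$ for complex conjugation.

\begin{theorem}\label{main}
Let $G$ be a finitely generated non-elementary subgroup of $PSL(2,\C)$. The following are
equivalent.
\begin{enumerate}
\item $\tr(G)$ consists of algebraic integers and $\sigma(\tr\Gamma)$ is bounded for each
embedding $\sigma:kG\to\C$ other than $id$ and ${\bf c}$.
\item $G$ is discrete and is a subgroup of an arithmetic Kleinian or Fuchsian group.
\item For some non-zero $\theta\in\F$ the numbers $\re(\theta\beta(h))$, $h\in G$, are not
dense modulo $1$.
\item For some complex polynomial $P$ in the four matrix entries, $\re P$ is not constant on
$\Gamma$ and its values on $\Gamma$ are not dense modulo $1$.
\item For no $k$ are the sums of at most $k$ elements of $\tr\Gamma$ dense in $\F$.
\end{enumerate}
\end{theorem}

The equivalence of conditions 1 and 2 is the criterion of \cite{GMMR}; see Theorems 3.4, 4.2
and 4.3 there. Conditions 3, 4 and 5 follow from condition 1 in a few lines. The content of
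Theorem \ref{main} is that each of them can take its place.

\section{Matrix coefficients}

Put $K=kG$. The ring $\Z[\tr\Gamma]$ is finitely generated, and $K$ is generated by the
squared traces of any subgroup of finite index in $\Gamma$; see \cite[Chapter 3]{MR}. If
$\F=\R$ we conjugate $\Gamma$ into $SL(2,\R)$. In both cases $\Gamma$ is Zariski dense in
$SL(2,\F)$, regarded as a real algebraic group, because the only non-elementary connected
proper Lie subgroups of $SL(2,\C)$ are the conjugates of $SL(2,\R)$. We fix a word metric on
$\Gamma$ and let $B(r)$ be the ball of radius $r$ about the identity.

Let $\pi_n$ be the representation of $SL(2,\C)$ on $\Sym^n\C^2$. By Burnside's theorem
$\pi_n(\Gamma)$ spans $\End(\Sym^n\C^2)$. A {\em coefficient of degree $n$} is a function
$\psi(g)=L(\pi_n(g))$, where $L$ is a non-zero linear functional. Every polynomial function
on $SL(2,\C)$ is a sum of coefficients of distinct degrees. A set is {\em $r$-separated} if
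its points are at distance at least $r$ from one another.

\begin{lemma}\label{separate}
Let $\psi$ be a coefficient of degree $n\geq1$. There are $\eta>0$ and $C$ such that,
whenever $Q\geq W\geq C$, some set $Y\subset B(C\log Q)$ satisfies
\[ |Y|\geq W^{\eta},\qquad \|y\|^n\leq Q,\qquad |\psi(y)-\psi(y')|\geq Q/W \]
for all distinct $y,y'\in Y$.
\end{lemma}
\pf Let $a\in\Gamma$ be loxodromic, with $au=\lambda u$, $u\neq0$ and $|\lambda|>1$, and let
$\xi$ be its attracting fixed point. Choose $h\in\Gamma$ and a closed disk $U$ about $\xi$ so
that $U$ misses the repelling fixed point and $hU$ misses both fixed points. For large $j$
the element $g_1=a^jh$ maps $U$ into $U\setminus\{\xi\}$. A high power $g_2$ of $a$ then maps
$U$ into $U\setminus g_1U$.

Let $g$ run over the $2^m$ positive words of length $m$ in $g_1,g_2$. Cancelling common
prefixes shows that the points $g\xi$ are $e^{-O(m)}$-separated on the sphere. The vectors
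$(gu)^n\in\Sym^n\C^2$ have length at least $e^{-O(m)}$, so they too are $e^{-O(m)}$-separated.
Now $\pi_n(ga^j)u^n=\lambda^{nj}(gu)^n$. Hence for each $j\geq0$ the matrices $\pi_n(ga^j)$
are $|\lambda|^{nj}e^{-O(m)}$-separated.

The functionals $x\mapsto L(\pi_n(h_1)x\pi_n(h_2))$, $h_1,h_2\in\Gamma$, span the dual of
$\End(\Sym^n\C^2)$. Fix $(n+1)^2$ of them as coordinates. By the pigeonhole principle one
coordinate takes at least a constant times $2^{m/(n+1)^2}$ values on our matrices which are
$|\lambda|^{nj}e^{-O(m)}$-separated. The corresponding elements $y=h_1ga^jh_2$ form a set $Y$
with
\[ \|y\|^n\leq|\lambda|^{nj}e^{C_1m},\qquad
|\psi(y)-\psi(y')|\geq|\lambda|^{nj}e^{-C_1m} \]
for a constant $C_1>0$. Take $m=\lfloor\log W/3C_1\rfloor$ and the largest $j$ with
$|\lambda|^{nj}e^{C_1m}\leq Q$.\epf

Let $V$ be the real algebra $\bigoplus_{i=0}^n\End(\Sym^i\F^2)$ and let
$\pi=(\pi_0,\ldots,\pi_n)$. We write $1_n\in V$ for the identity of the last summand.

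\begin{lemma}\label{central}
For each $n\geq1$ there are a coefficient $\psi$ of degree $n$ with
$\psi(\Gamma)\subset\Z[\tr\Gamma]$ and a number $k_0$ such that, for all $r$ and all
$g\in B(r)$, the element $\psi(g)1_n$ is a sum of at most $k_0$ terms $\pm\pi(h)$ with
$h\in B(r+k_0)$.
\end{lemma}
\pf By Formanek's theorem \cite{Fo} and linearization, there is a multilinear polynomial
$p(x_1,\ldots,x_s)$ in non-commuting variables, with integer coefficients, whose values on
complex matrices of size $n+1$ are scalar and not all zero. It vanishes on smaller matrices,
as one sees by bordering them with zeros. Since $\pi_n(\Gamma)$ spans the matrix algebra, we
can fix $g_2,\ldots,g_s\in\Gamma$ so that
\[ \psi(g)=\tr p(\pi_n(g),\pi_n(g_2),\ldots,\pi_n(g_s)) \]
is not identically zero. Then $\psi(g)1_n=(n+1)p(\pi(g),\pi(g_2),\ldots,\pi(g_s))$. Finally
$\tr\pi_n(h)$ is an integer polynomial in $\tr h$.\epf

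\section{Sums and products}

Throughout this section and the next, $\psi$ is a coefficient of degree $n\geq1$ with
$\psi(\Gamma)\subset\Z[\tr\Gamma]$.

We first adopt some conventions for comparing orders of magnitude. Fix a non-principal
ultrafilter on the positive integers and a sequence $R=(R_i)$ tending to infinity. Sets and
numbers may depend on $i$, which we suppress, and assertions about them are meant for all $i$
in some set of the ultrafilter. A {\em fixed} quantity or a {\em constant} does not depend on
$i$, and $X\ll Y$ means $X\leq CY$ for a constant $C$. For $X>0$ we put
\[ \ex X=\lim\frac{\log X_i}{\log R_i}\in[-\infty,\infty], \]
the limit being taken along the ultrafilter.

A set $A\subset K$ is {\em admissible} if, for some fixed $k$, each of its elements is a sum
of at most $k$ terms
\[ \pm\psi(g_1)\cdots\psi(g_l),\qquad 0\leq l\leq k,\quad g_j\in B(k\log R). \]
A number is admissible if the set consisting of that number is. Subsets, sums, differences
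and products of admissible sets are admissible, and their elements have modulus at most $R^C$.

Let $\sep A$ be the least distance between distinct points of $A$, and call
$W(A)={\rm diam}(A)/\sep A$ the {\em spread} of $A$. An admissible set is {\em regular} if
$\ex|A|>0$ and $\ex\sep A>-\infty$. Since $|A|\ll W(A)^d$, a regular set has
$0<\ex W(A)<\infty$.

The next lemma is a form of Bourgain's discretized sum-product theorem \cite{Bou}. The
division into two cases in its proof is that of Guth, Katz and Zahl \cite{GKZ}.

\begin{lemma}\label{window}
For each $\epsilon>0$ there is a regular set $A$ with $|A|\geq W(A)^{d-\epsilon}$.
\end{lemma}
\pf Let $\alpha\leq d$ be the supremum of $\ex|A|/\ex W(A)$ over regular sets. Lemma
\ref{separate} with $Q=W=R$ gives $\alpha>0$. Suppose that $\alpha<d$. Fix a small
$\epsilon>0$ and a regular set $A$ of spread $W$ with $|A|\geq W^{\alpha-\epsilon}$. We
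measure lengths in $A$ in units of ${\rm diam}(A)$, so that $\sep A=1/W$.

A disk of radius $\rho\geq1/W$ contains at most $W^{\epsilon}(\rho W)^{\alpha}$ points of $A$.
For otherwise these points would form a regular set contradicting the definition of $\alpha$.
Thus
\begin{equation}\label{frostman}
\mbox{a disk of radius $\rho\geq1/W$ contains at most $W^{2\epsilon}\rho^{\alpha}|A|$ points
of $A$.}
\end{equation}
From now on $\rho=W^{-1/2}$. Let
\[ \Phi=\left\{\frac{x-x'}{y-y'}:\ x,x',y,y'\in A,\ |y-y'|\geq\rho\right\}. \]
If $\F=\R$ let $\Pi=[0,1]$. If $\F=\C$, Zariski density provides a fixed non-real
$\tau\in\psi(\Gamma)$, and we let $\Pi$ be the parallelogram with vertices $0,1,\tau,1+\tau$.
Let $\Delta$ be the greatest distance from a point of $\Pi$ to $\Phi$. It is bounded, since
$0\in\Phi$.

\medskip
{\em Case where $\Delta>2\rho$.} Let $\xi_0\in\Pi$ be at distance $\Delta$ from $\Phi$, and
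write $\xi_0=(\xi_1+t)/2$ with $\xi_1\in\Pi$ and $t$ a vertex of $\Pi$. Choose $\zeta\in\Phi$
within $\Delta$ of $\xi_1$. Then $\xi=(\zeta+t)/2$ is bounded and has distance at least
$\Delta/2>\rho$ from $\Phi=-\Phi$. A maximal $\rho$-separated subset $A'$ of $A$ has at least
$W^{\alpha/2-2\epsilon}$ points by (\ref{frostman}). The points $x+\xi y$ with $x\in A$ and
$y\in A'$ are distinct and $1/W$-separated, since for $y\neq y'$
\[ |x-x'+\xi(y-y')|=|y-y'|\left|\xi+\frac{x-x'}{y-y'}\right|\geq\rho^2 . \]
Multiplying by twice the denominator of $\zeta$, we obtain a regular set of spread $\ll W$
with at least $W^{3\alpha/2-3\epsilon}$ points. Hence $3\alpha/2-3\epsilon\leq\alpha$.

\medskip
{\em Case where $\Delta\leq2\rho$.} Choose $x,x',y,y'\in A$ and $\xi\in\Pi$ uniformly and
independently, and consider the event $|x-x'+\xi(y-y')|\leq\rho$. Divide it according to the
dyadic size $u$ of $\max(\rho,|y-y'|)$. The event forces $|x-x'|\ll u$, and for given
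$x,x',y,y'$ it has probability $\ll(\rho/u)^d$. By (\ref{frostman}) its total probability is
\[ \ll\sum_u W^{4\epsilon}u^{2\alpha}(\rho/u)^d\ll W^{5\epsilon}\rho^{\alpha'},
\qquad \alpha'=\min(2\alpha,d). \]
This bound holds for some one value of $\xi$. By the Cauchy--Schwarz inequality $A+\xi A$
then contains $\gg W^{\alpha'/2-5\epsilon}$ points which are $\rho$-separated. The same is
true when $\xi$ is replaced by a point of $\Phi$ within $2\rho$ of it. Clearing the
denominator gives a regular set of spread $\ll W^{1/2}$. Hence $\alpha'-10\epsilon\leq\alpha$.

\medskip
As $0<\alpha<d$, both conclusions are false for small $\epsilon$.\epf

\section{Small elements of the trace ring}

We shall use a product formula on the finitely generated field $K$. If $K$ is a number field,
let $v$ run over its places. If not, regard $K$ as a function field in one variable over a
subfield $K_0$, and let $v$ run over the places which are trivial on $K_0$. In both cases we
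normalize so that $\prod_v|x|_v=1$ for $x\neq0$, and we extend each $|\cdot|_v$ to the
algebraic closure. All the non-Archimedean places are discrete on $K$. There is a finite set
$S$ of places, containing the Archimedean ones, outside which every trace is integral. The
elements of an admissible set satisfy $|x|_v\leq R^C$ for $v\in S$ and $|x|_v\leq1$ for
$v\notin S$.

For a loxodromic $a\in\Gamma$ with eigenvalue $\lambda$ put
\[ \ell(a)=\bigl|\log|\lambda|\bigr|,\qquad r_v(a)=\bigl|\log|\lambda|_v\bigr|/\ell(a). \]
We need the following case of a theorem of Benoist \cite{Be}; see also
\cite[Chapter 7]{BQ2}. Its use to compare two length functions goes back to \cite{DK}.

\begin{theorem}[Benoist]\label{benoist}
Let $\F,\F'\in\{\R,\C\}$ and consider a Zariski dense subgroup of the real algebraic group
$SL(2,\F)$, respectively $SL(2,\F)\times SL(2,\F')$. The numbers $\ell(g)$, respectively the
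vectors $(\ell(g),\ell(g'))$, taken over its elements with loxodromic components, generate a
dense subgroup of $\R$, respectively $\R^2$.
\end{theorem}

\begin{lemma}\label{ratio}
If every $r_v$ is constant on the loxodromic elements of $\Gamma$, then condition $1$ of
Theorem $\ref{main}$ holds.
\end{lemma}
\pf Given $g\in\Gamma$, Zariski density allows us to conjugate a loxodromic $a\in\Gamma$ so
that $g$ does not send its attracting fixed point to its repelling one. Then $a^jg$ is
loxodromic for all large $j$, and the traces $t_j=\tr(a^jg)$ satisfy
\begin{equation}\label{recur}
t_{j-1}=\tr(a)t_j-t_{j+1}.
\end{equation}

Let $v$ be non-Archimedean. For loxodromic $h$ the number
$r_v\ell(h)=\log\max(1,|\tr h|_v)$ lies in a discrete subgroup of $\R$ independent of $h$. So
$r_v=0$ by Theorem \ref{benoist}. Thus loxodromic traces are integral at $v$, and by
(\ref{recur}) all traces are. In the function field case this would make all traces algebraic
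over $K_0$, which is impossible. Hence $K$ is a number field and $\tr\Gamma$ consists of
algebraic integers. So does $\tr(G)$, since $\tr^2h=\tr h^2+2$.

Next let $v$ correspond to an embedding $\sigma:K\to\C$. Suppose that $r_v=0$. Then
$\sigma(\tr a)\in(-2,2)$, so the sequence $\sigma(t_j)$ is almost periodic by (\ref{recur}).
It lies in $[-2,2]$ for large $j$, and therefore also for $j=0$. Thus $\sigma(\tr\Gamma)$ is
bounded.

Suppose finally that $r_v>0$. Extend $\sigma$ to an automorphism of $\C$. The group
$\sigma(\Gamma)$ is Zariski dense over $\C$ and contains a loxodromic element, so it is
non-elementary. As in \S 3, after conjugation it is Zariski dense in the real group
$SL(2,\F')$, where $\F'$ is the closure of $\sigma(K)$. The vectors
$(\ell(g),\ell(\sigma g))$ lie on a line. By Theorem \ref{benoist} the group of pairs
$(g,\sigma g)$ is therefore not Zariski dense in the product. The Lie algebra of its Zariski
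closure projects onto both simple factors, and so is the graph of an isomorphism between
them. This isomorphism is linear or conjugate linear over $\F=\F'$, and it intertwines
${\rm Ad}\,g$ with ${\rm Ad}\,\sigma g$. The numbers $\tr{\rm Ad}\,g=\tr^2g-1$ generate $K$,
and so $\sigma$ is $id$ or ${\bf c}$.\epf

\begin{theorem}\label{small}
If condition $1$ of Theorem $\ref{main}$ fails, then the sequence $R$ can be chosen so that
there is an admissible number $w\neq0$ with $-\infty<\ex|w|<0$.
\end{theorem}
\pf It is enough to find, for one choice of $R$, an admissible $w\neq0$ with $\ex|w|<0$. For
we may then replace $R$ by $\max(R,1/|w|)$, and $w$ remains admissible.

Let $a\in\Gamma$ be loxodromic with eigenvalue $\lambda$. For $g,g'\in\Gamma$ we have
\[ \psi(ga^jg')=\sum_{l=0}^n c_l\lambda^{(n-2l)j},\qquad c_l\in K(\lambda). \]
Each $c_l$ is a non-zero polynomial function of $(g,g')$, so we may fix $g,g'$ with
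$c_0c_n\neq0$. Given $X$ with $0<\ex X<\infty$, take $j=\lceil\log X/n\ell(a)\rceil$. This
gives an admissible number $q=q_a(X)$ with
\begin{equation}\label{size}
|q|\asymp X,\qquad \max(1,|q|_v)\asymp X^{r_v(a)}\quad(v\in S).
\end{equation}

By Lemma \ref{ratio} there are loxodromic $a,b$ with $r_v(a)>r_v(b)$ for some $v$. Then
\[ r=\sum_vr_v(b)<r'=\sum_v\max(r_v(a),r_v(b)). \]
Fix $\kappa\in(0,1)$, an integer $J\geq2$ and $\epsilon>0$ such that
\begin{equation}\label{choice}
\kappa r'(1-1/J)>r,\qquad 2(d-\epsilon)>(1+\kappa)d .
\end{equation}
Let $A$ be given by Lemma \ref{window}, with spread $W$. Take $q=q_b(C_0W)$, where the
constant $C_0$ is so large that $|q|\geq W+1$. For a fixed $m$ put
\[ A_m=A+qA+\cdots+q^{m-1}A . \]
Different strings of digits give different sums, since the highest digit at which they differ
dominates the rest. So $|A_m|\geq W^{m(d-\epsilon)}$. By (\ref{size}) every $x\in A_m-A_m$
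satisfies
\begin{equation}\label{box}
|x|\leq W^{m+C},\qquad |x|_v\leq W^{mr_v(b)+C}\quad(v\in S),
\end{equation}
where $C$ does not depend on $m$.

Now let $p_1=q_a(W^{\kappa m})$ and $p_2=q_b(W^{\kappa m})$. We use the projective height
$H(x:y)=\prod_v\max(|x|_v,|y|_v)$. For $1\leq j<j'\leq J$ we have
\[ \max(|p_2+j|_v,|p_2+j'|_v)\geq c_v\max(1,|p_2|_v), \]
where the $c_v\in(0,1]$ are constants, all but finitely many equal to $1$. Treating
separately the one value of $j$ for which $|p_2+j|_v$ is least, we obtain
\[ \prod_{j=1}^J\max(|p_1|_v,|p_2+j|_v)\geq
|p_1|_v\bigl(c_v\max(1,|p_1|_v,|p_2|_v)\bigr)^{J-1}. \]
Take the product over $v$. By the product formula and (\ref{size}), some $p_3=p_2+j$
satisfies
\[ H(p_1:p_3)\gg W^{m\kappa r'(1-1/J)} . \]

Suppose that $p_1x+p_3y=0$ with $x,y\in A_m-A_m$ not both zero. Then (\ref{box}) gives
$H(p_1:p_3)=H(x:y)\leq W^{mr+C|S|}$, which contradicts (\ref{choice}) if $m$ is large. Hence
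the admissible set $p_1A_m+p_3A_m$ has at least $W^{2m(d-\epsilon)}$ points. Its diameter is
$\ll W^{(1+\kappa)m+C}$. By (\ref{choice}) again, if $m$ is large then two of its points are
within $1/W$ of each other. Let $w$ be their difference.\epf

\begin{corollary}\label{sums}
If condition $1$ of Theorem $\ref{main}$ fails, then so does condition $5$.
\end{corollary}
\pf Let $T_k$ be the set of sums of at most $k$ elements of $\tr\Gamma$. Then $T_k=-T_k$, and
$\tr(g)T_k\subset T_{2k}$ because $\tr g\,\tr h=\tr gh+\tr gh^{-1}$. So for $\psi=\tr$, twice
an admissible number lies in some fixed $T_k$. Theorem \ref{small} thus gives a fixed $k$ and
a sequence of non-zero $w_i\in T_k$ tending to $0$.

Conjugate within $SL(2,\F)$ so that $a={\rm diag}(\lambda,\lambda^{-1})\in\Gamma$ with
$|\lambda|>1$. After passing to a subsequence there are $j_i\to\infty$ with
$w_i\lambda^{j_i}\to c\neq0$. Then $w_i\tr(a^{j_i}g)\to cg_{11}$ for each $g\in\Gamma$. So
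$c\Lambda\subset\overline{T_{2k}}$, where $\Lambda$ is the closure in $\F^*$ of the set of
non-zero entries $g_{11}$.

The set $\Lambda$ is a semigroup, since $(a^{-j}ga^jg')_{11}\to g_{11}g'_{11}$. It contains
the cocompact subgroup $\pm\lambda^{\Z}$ of $\F^*$, and is therefore a group. It is not
discrete, since
\[ (a^{-j}ga^jg^{-1})_{11}=g_{11}g_{22}-\lambda^{-2j}g_{12}g_{21} \]
and some $g\in\Gamma$ has no zero entry. If $\F=\R$ it follows that $\Lambda=\R^*$, and
$T_{2k}$ is dense. If $\F=\C$, then $\Lambda$ contains a non-trivial one-parameter subgroup.
For a non-real trace $\tau$, the set $\Lambda+\tau\Lambda$ then has an interior point by the
inverse function theorem. Its difference set is a neighborhood of $0$ invariant under
multiplication by $\lambda$, and hence is $\C$. Thus $T_{12k}$ is dense.\epf

\section{A criterion for arithmeticity}

In this section $kX$ denotes the set of sums of at most $k$ elements of $X$, and
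$e(t)=e^{2\pi it}$. We use two standard facts about a finite set $X$ in an abelian group; see
\cite[Chapters 2 and 6]{TV}. The first is the Balog--Szemer\'edi--Gowers theorem: if $U\geq2$
and $x_1-x_2=x_3-x_4$ has at least $|X|^3/U$ solutions in $X$, then some $X'\subset X$
satisfies $|X'|\geq U^{-C}|X|$ and $|X'-X'|\leq U^C|X'|$, where $C$ is absolute. The second
is the Pl\"unnecke--Ruzsa inequality: if $|X-X|\leq U|X|$, then $|l(X-X)|\leq U^{2l}|X|$.

\begin{theorem}\label{dense}
Suppose that condition $1$ of Theorem $\ref{main}$ fails. If $P$ is a polynomial and $\re P$
is not constant on $\Gamma$, then $\re P(\Gamma)$ is dense modulo $1$.
\end{theorem}
\pf If $\F=\R$ we may assume that $P$ is real. Write $P$ as a sum of coefficients and let
$P_n$ be the one of highest degree $n\geq1$. With $V$ and $\pi$ as in \S 3, there is a linear
map $\phi:V\to\R$ such that
\[ \phi(\pi(g))=\re P(g),\qquad \phi(z1_n\pi(g))=\re(zP_n(g))\quad(z\in\F). \]
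Give $V$ a Euclidean norm for which $|z1_n|=|z|$, and put $I=\F1_n$. For a finitely supported
positive measure $\mu$ on $\Gamma$ and $x\in V$, put
\[ \hat\mu(x)=\int e\bigl(\phi(x\pi(y))\bigr)\,d\mu(y). \]

Suppose that $\re P(\Gamma)$ omits an open arc modulo $1$. There is a real trigonometric
polynomial $\sum_{0<|m|\leq M}c_me(mt)$, with no constant term, which is at least $1$ off this
arc. Put $c=\sum|c_m|$. For $h\in\Gamma$ substitute $t=\re P(hy)$ and integrate over $y$.
Since $|\hat\mu(-x)|=|\hat\mu(x)|$, we find that
\begin{equation}\label{bias}
\max_{1\leq m\leq M}|\hat\mu(mz)|\geq\mu(\Gamma)/c
\quad\mbox{for every $\mu$ and every $z\in\pm\pi(\Gamma)$.}
\end{equation}
We shall reach a contradiction by counting sums of elements of $\pm\pi(\Gamma)$ in two ways.

\bigskip
\centerline{\bf Choice of scales}
\medskip

Let $\eta$ be given by Lemma \ref{separate} for $P_n$. Take $\psi$ from Lemma \ref{central}
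and fix $g_0\in\Gamma$ with $\psi(g_0)\neq0$. Take $R$ and $w$ from Theorem \ref{small}. By
Lemma \ref{window} there is a regular set $A$, of spread $W$, with $|A|\geq W^{d-\eta/2}$.
After a translation, $0\in A$. Put
\[ Z=\psi(g_0)w^jA\,1_n,\qquad \delta=|\psi(g_0)w^j|\sep A, \]
where $j$ is fixed and so large that $\delta W\leq1$. Note that $\ex\delta$ is finite. The
set $Z$ is $\delta$-separated and lies in the tube
\[ T=\{x+x':\ x\in I,\ |x|\leq\delta W,\ x'\in I^{\perp},\ |x'|\leq\delta\}. \]
Because of the factor $\psi(g_0)$, every term in an element of $Z$ is a non-empty product of
elements $\psi(g)1_n$. So Lemma \ref{central} gives a fixed $k_1$ with
\[ Z\subset k_1E,\qquad E=\pm\pi(B(k_1\log R)). \]
Finally apply Lemma \ref{separate} to $P_n$ with $Q=1/\delta\geq W$. Let $\nu$ be the uniform
probability measure on the resulting set $Y$.

For $X\subset V$ let $N(X)$ and $N_T(X)$ be the least numbers of balls of radius $\delta$ and
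of translates of $T$ which cover $X$. Put
\[ S_k=\{x\in kE:|\hat\nu(x)|\geq1/k\},\qquad
s=\sup_k\ex N(S_k),\qquad s_T=\sup_k\ex N_T(kE). \]
The suprema are over fixed $k$. They are finite because $kE$ lies in a ball of radius $kR^C$,
with $C$ independent of $k$.

\bigskip
\centerline{\bf The sets $kE$ are large}
\medskip

The set $kE$ contains $\gg N_T(kE)$ points whose differences lie outside the dilate of $T$ by
$4$. The translates of $Z$ by these points are disjoint, and their union is a
$\delta$-separated subset of $(k+k_1)E$. Hence
\begin{equation}\label{lower}
\sup_k\ex N(kE)\geq s_T+(d-\eta/2)\ex W .
\end{equation}

\medskip
\centerline{\bf The sets $S_k$ are small}
\medskip

This is the large sieve. Fix a Schwartz function $\chi$ on $V$ with $|\chi|\geq1$ on the ball
of radius $2$ and with Fourier transform supported in the ball of radius $1/3$. Let $D$ be the
linear map which divides by $\delta W$ on $I$ and by $\delta$ on $I^{\perp}$. For $x_0\in V$
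put
\[ f(x)=\chi(D(x-x_0))\,\hat\nu(x). \]
This is an average of $|Y|$ terms. The frequencies of the term belonging to $y$, when
restricted to $I$, lie within $Q/3W$ of the functional $z\mapsto\re(zP_n(y))$. The terms are
therefore orthogonal, and $\|f\|_2^2\ll{\rm vol}(T)/|Y|$. All frequencies of $f$ have norm
$\ll Q=1/\delta$. So for $\delta$-separated points $x_l\in x_0+T$, the Plancherel--P\'olya
inequality gives
\[ \sum_l|\hat\nu(x_l)|^2\leq\sum_l|f(x_l)|^2\ll\delta^{-\dim V}\|f\|_2^2\ll W^{d-\eta}. \]
Thus $N(S_k)\ll k^2W^{d-\eta}N_T(kE)$, and
\begin{equation}\label{upper}
s\leq s_T+(d-\eta)\ex W .
\end{equation}

\medskip
\centerline{\bf Comparison of the two}
\medskip

We now deduce from (\ref{bias}) that
\begin{equation}\label{compare}
\ex N(lE)\leq s\quad\mbox{for every fixed $l$.}
\end{equation}
Since $\ex W>0$, this contradicts (\ref{lower}) and (\ref{upper}). In the rest of the proof
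$C$ denotes absolute constants.

Fix $\epsilon>0$ and then $k$ with $\ex N(S_k)\geq s-\epsilon$. Choose a $\delta$-separated set
$X\subset S_k$ with $|X|\gg N(S_k)$ such that the numbers $\hat\nu(x)$, $x\in X$, lie in one
quadrant. For a non-empty $X'\subset X$ let $u(y)$ be the mean of $e(\phi(x\pi(y)))$ over
$x\in X'$, and put $\mu=|u|^2\nu$. Then $|\int u\,d\nu|\geq1/2k$. Hence
\begin{equation}\label{tilt}
\mu(\Gamma)\geq\frac1{4k^2},\qquad
\hat\mu(z)=\frac1{|X'|^2}\sum_{x,x'\in X'}\hat\nu(z+x-x').
\end{equation}

First take $X'=X$ and $z=0$. Since $|\hat\nu|\leq1$, at least $|X|^2/8k^2$ pairs in $X$ have
$x-x'\in S_{8k^2}$. Round the points of $X$ injectively to a cubical lattice whose mesh is a
small constant times $\delta$. The differences of these pairs then take
$\ll N(S_{8k^2})$ values, and $\ex N(S_{8k^2})\leq\ex|X|+\epsilon$. By the Cauchy--Schwarz
inequality the Balog--Szemer\'edi--Gowers theorem applies to the rounded set with
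$U=R^{2\epsilon}$. Together with the Pl\"unnecke--Ruzsa inequality it gives $X'\subset X$
such that, with $H=X'-X'$,
\begin{equation}\label{bsg}
\ex|X'|\geq s-C\epsilon,\qquad \ex N(lH)\leq s+Cl\epsilon\quad\mbox{for every fixed $l$.}
\end{equation}

Next apply (\ref{bias}) to the measure $\mu$ belonging to this $X'$. By (\ref{tilt}) there is
a fixed $k'$ with the following property. For each $z\in E$ there is an integer
$m_z\in[1,M]$ such that $m_zz+x-x'\in S_{k'}$ for at least $|X'|^2/8k^2c$ pairs in $X'$.
Choosing the best $x'$, we see that $m_zz+H$ contains $\gg|X'|$ points of $S_{k'}$ which are
$\delta$-separated.

Let $\Omega$ be a maximal set of points $m_zz$ for which the sets $m_zz+H$ are at distance at
least $\delta$ from one another. Then $|\Omega||X'|\ll N(S_{k'})$, so that
$\ex|\Omega|\leq C\epsilon$. By maximality every $m_zz$ lies within $\delta$ of $\Omega+2H$.
Each $m_z$ divides $M!$. Hence, with $l'=l\,M!$, the dilate of $lE$ by $M!$ lies within
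$l'\delta$ of $l'\Omega+2l'H$. Dilation by $M!$ does not decrease $N$, and so (\ref{bsg})
gives
\[ \ex N(lE)\leq s+Cl'\epsilon . \]
As $l'$ does not depend on $\epsilon$, this proves (\ref{compare}).\epf

\noindent{\bf Proof of Theorem \ref{main}.} Conditions 1 and 2 are equivalent by \cite{GMMR}.
Condition 4 implies condition 1 by Theorem \ref{dense}, and condition 5 implies it by
Corollary \ref{sums}. Condition 3 implies condition 4 with $P=\theta(\tr^2-4)$, whose real
part is not constant on $\Gamma$ by Zariski density.

Assume condition 1, and let $\sigma$ run over the embeddings of $K$ other than $id$ and
${\bf c}$. By Minkowski's theorem there is a non-zero algebraic integer $\theta_0\in K$ for
which all the $\sigma(\theta_0)$ are as small as we please. For each algebraic integer
$t\in K$,
\begin{equation}\label{trace}
d\,\re(\theta_0t)+\sum_{\sigma}\sigma(\theta_0)\sigma(t)
={\rm Tr}_{K/\Q}(\theta_0t)\in\Z .
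\end{equation}
The numbers $t=\beta(h)=\tr h^2-2$ have all $\sigma(t)$ bounded, so condition 3 holds with
$\theta=d\theta_0$. Finally the difference of two distinct sums of at most $k$ traces is a
non-zero algebraic integer whose conjugates under the $\sigma$ are bounded in terms of $k$.
Its norm is at least $1$ in modulus, so it is bounded away from $0$. This gives
condition 5.\epf

\section{Two-generator groups}

For the groups with which \cite{GMMR} is chiefly concerned, Theorem \ref{main} can be
expressed through the commutator parameter. It turns Theorem 5.10 of \cite{GMMR} into a
dichotomy.

\begin{corollary}\label{two}
Let $G=\langle f,g\rangle$ be non-elementary, with $f$ not parabolic and $g$ of order $2$.
Put $\beta=\beta(f)$ and $\gamma=\gamma(f,g)$, and let $\F$ be the closure of
$\Q(\gamma,\beta)$. Then exactly one of the following holds.
\begin{enumerate}
\item $\gamma$ and $\beta$ are algebraic integers, and each embedding $\sigma\neq id,{\bf c}$
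of $\Q(\gamma,\beta)$ is real with $-4<\sigma(\beta)<\sigma(\gamma)<0$. In this case $G$ is a
discrete subgroup of an arithmetic group.
\item For every non-zero $\theta\in\F$ the numbers $\re(\theta\gamma(f,h))$, $h\in G$, are
dense modulo $1$.
\end{enumerate}
\end{corollary}
\pf By \cite[Corollary 5.8]{GMMR} we have $kG=\Q(\gamma,\beta)$, and the invariant quaternion
algebra has a Hilbert symbol with entries $\beta(\beta+4)$ and $\gamma(\gamma-\beta)$. The
traces are bounded under $\sigma$ exactly when $\sigma$ is real and this algebra is ramified
there, that is, when $\sigma$ makes both entries negative; see \cite[\S 4]{GMMR}. Together
with \cite[Theorem 5.10]{GMMR} this shows that the first alternative is equivalent to
condition 1 of Theorem \ref{main}.

If that condition holds, then (\ref{trace}) with $t=\gamma(f,h)$ excludes the second
alternative, since commutators lie in $\Gamma$. If it fails, apply Theorem \ref{dense} to
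$P(h)=\theta\gamma(f,h)$. This polynomial is not constant on $SL(2,\C)$ and takes values in
$\F$ on $\Gamma$. So its real part is not constant on $\Gamma$, by Zariski density.\epf

\centerline{\bf Remarks}
\begin{enumerate}
\item The group must be non-elementary. A construction by nested intervals gives uncountably
many $\lambda>100$ all of whose positive powers lie within $1/10$ of an integer. For the
group generated by $z\mapsto\lambda z$, each $\beta(h)=\lambda^j+\lambda^{-j}-2$ then lies
within $1/5$ of an integer, although $\lambda$ may be transcendental.

\item Like the criterion of \cite{GMMR}, Theorem \ref{main} detects the subgroups of
arithmetic groups. It does not detect all discrete groups.

\item Our number $k$ in Corollary \ref{sums} depends on $G$, whereas for lattices $k=2$
suffices by \cite{Bo}. We have not decided whether one value of $k$ serves for all groups.
Nor have we shown that density in Theorem \ref{dense} can be strengthened to
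equidistribution along a random walk. The proof uses (\ref{bias}) for every element of
$\Gamma$, and a failure of equidistribution does not supply this.
\end{enumerate}

\end{document}
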